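\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\ii}{\textup{i}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[THE QUASISYMMETRIC TRICHOTOMY]{A SHORT PROOF OF THE QUASISYMMETRIC
TRICHOTOMY FOR MCMULLEN MAPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
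Qiu, Yang and Yin showed that when the critical points of
$f_\lambda(z)=z^m+\lambda/z^\ell$ escape, the Julia set is quasisymmetrically
equivalent to a standard Cantor set, to standard Cantor circles or to a round
Sierpi\'nski carpet. We give a short proof. One lifting lemma settles the first
two cases. The third case has so far depended on Bonk's uniformization theorem
for carpets. We do not assume that theorem: we derive it from classical results
by a single length--area estimate on semicircles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $\ell,m\geq2$ with $1/\ell+1/m<1$, and put
\begin{equation}\label{ifs}
s_0(x)=(1-x)/\ell,\qquad s_1(x)=1+(x-1)/m .
\end{equation}
The \emph{standard Cantor set} $C_{\ell,m}$ is the attractor of these two
contractions, that is, the unique nonempty compact set $X$ with
$X=s_0(X)\cup s_1(X)$. Thus $C_{3,3}$ is the middle third set. With $\T$ the
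unit circle, the metric product $A_{\ell,m}=C_{\ell,m}\times\T$ is called the
\emph{standard Cantor circles}. Any set homeomorphic to it is a \emph{Cantor set
of circles}.

A \emph{Sierpi\'nski carpet} is a compact set with empty interior in the Riemann
sphere $\EC$ whose complementary components are Jordan domains with pairwise
disjoint closures and with diameters tending to zero. The boundaries of these
domains are its \emph{peripheral circles}. The carpet is \emph{round} if each of
them is a geometric circle.

Two metric spaces $X$ and $Y$ are \emph{quasisymmetrically equivalent}
(\emph{q.s.\,equivalent}) if there are homeomorphisms $h:X\to Y$ and
$\eta:[0,\infty)\to[0,\infty)$ with
\[
\frac{d_Y(h(x),h(a))}{d_Y(h(x),h(b))}\leq
\eta\left(\frac{d_X(x,a)}{d_X(x,b)}\right)
\]
whenever $x,a,b\in X$ are distinct.

We are concerned with the Julia sets $J_\lambda$ of the \emph{McMullen maps}
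\[
f_\lambda(z)=z^m+\lambda/z^\ell,\qquad \lambda\in\C\setminus\{0\}.
\]
For escaping critical orbits, the topological type of $J_\lambda$ was found by
Devaney, Look and Uminsky \cite{DLU05}. Its quasisymmetric type was found by Qiu,
Yang and Yin \cite[Theorem 1.1]{QYY18}, whose theorem we prove here.

\begin{thm}\label{main}
If every critical orbit of $f_\lambda$ tends to $\infty$, then exactly one of the
following holds:
\begin{enumerate}
\item $J_\lambda$ is a Cantor set, q.s.\,equivalent to $C_{3,3}$;
\item $J_\lambda$ is a Cantor set of circles, q.s.\,equivalent to $A_{\ell,m}$;
\item $J_\lambda$ is a Sierpi\'nski carpet, q.s.\,equivalent to a round carpet.
\end{enumerate}
\end{thm}

In \cite{QYY18}, part (a) is deduced from a theorem of David and Semmes
\cite[Proposition 15.11]{DS97}. Part (b) is obtained by building a symmetric
quasiregular map, straightening it, and then moving in the parameter plane. Qiu
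and Yang \cite{QY21} later treated all hyperbolic Cantor circle Julia sets by a
quasiregular interpolation followed by the pull-back argument. They remarked that
the theory of combinatorial equivalence \cite[Appendix A]{McM98} would shorten
their proof (see also \cite{HP12}). We use the same well-known pull-back
argument, but only on a smoothly bounded neighborhood of $J_\lambda$ without
critical values. It then gives (a) and (b) together, and no surgery is needed.

The real difficulty is in (c). The proof in \cite{QYY18} verifies the hypotheses
of the next theorem and quotes it. So does the proof of Bonk, Lyubich and
Merenkov \cite{BLM16} for subhyperbolic maps. The recent work \cite{LN26} quotes
its generalization by Ntalampekos \cite{Nta25}. We state it in the Euclidean
metric.

\begin{thm}[{Bonk \cite[Theorem 1.1]{Bon11}}]\label{round}
Let $U_1,U_2,\dots\subset\EC$ be Jordan domains with pairwise disjoint closures
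and with boundaries $\gamma_i\subset\C$. Assume that for some $C\geq1$:
\begin{enumerate}
\item any two points $x,y\in\gamma_i$ are joined by an arc of $\gamma_i$ of
diameter at most $C|x-y|$;
\item $\min\{\diam\gamma_i,\diam\gamma_j\}\leq C\dist(\gamma_i,\gamma_j)$ for
$i\neq j$.
\end{enumerate}
Then there is a quasiconformal homeomorphism of $\EC$, with dilatation bounded in
terms of $C$, which takes every $U_i$ to a round disk.
\end{thm}

Our main contribution is a short proof of Theorem \ref{round}. As in
\cite{Bon11}, we make finitely many of the domains round by Koebe's theorem, fill
the holes by the Beurling--Ahlfors extension, and pass to a limit (see
\cite{HK90} for an earlier result of this kind and \cite{Nta26} for a survey).
The proofs in \cite{Bon11} and \cite{Nta25} show that the Koebe map is uniformly
quasisymmetric on its whole domain. This takes a lower bound for transboundary
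modulus in the source and an upper bound in the target. The upper bound fails
when a large round disk crosses a thick annulus, and much of the work goes into
avoiding such disks or removing them by reflection.

We observe that it is enough to estimate the Koebe map on one boundary curve at a
time. After that curve is straightened to a line, condition (b) prevents any hole
from crossing a thick half-annulus centered on the line. We can therefore
integrate over concentric semicircles in the \emph{source}. In the target we need
only that disjoint round disks in the unit disk have total area at most $\pi$, so
no exceptional disks arise. The estimate (Lemma \ref{key}) is of
Courant--Lebesgue type \cite{Cou50}, and counting each hole with its diameter is
the idea of Schramm \cite{Sch95}. To our knowledge this way of proving Theorem
\ref{round} is new. The hypotheses of Theorem \ref{round} are checked for
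$J_\lambda$ by a condensed form of the conformal elevator argument of
\cite[Theorem 1.10]{BLM16}.

The plan is as follows. In \S\ref{sec-pre} we list the results that we quote:
classical function theory, the expansion of hyperbolic maps, and the topological
fact that $J_\lambda$ is a carpet in the third case. Cantor sets and Cantor
circles are treated in \S\ref{sec-cantor}. In \S\ref{sec-carpet} we prove Theorem
\ref{round} and finish the proof of Theorem \ref{main}. The non-escaping
parameters, also studied in \cite{QYY18}, are not considered.

\section{Preliminaries}\label{sec-pre}

Distances, diameters and areas in $\C$ are Euclidean. On a compact subset of $\C$
the Euclidean and spherical metrics are bi-Lipschitz equivalent, so either may be
used in Theorem \ref{main}. We write $\D(z,r)$ for the open disk with center $z$
and radius $r$, $\D$ for the unit disk, and $\HH$, $\HH^-$ for the upper and
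lower half-planes.

\subsection{Classical tools}

Besides Koebe's one-quarter and growth theorems, we use the following facts. For
(Q1)--(Q4) see \cite{Ahl06,LV73,Hei01}, and for (Q5) see
\cite[\S15.3 and Theorem 15.7.9]{Con95}.

\begin{enumerate}[label=(Q\arabic*)]
\item A quasiconformal homeomorphism of $\EC$ is quasisymmetric in the spherical
metric. If $\chi$ is $K$-quasiconformal and fixes $\infty$, then
\[
\max_{|z|=1}|\chi(z)-\chi(0)|\leq H(K)\min_{|z|=1}|\chi(z)-\chi(0)|.
\]
A sequence of $K$-quasiconformal homeomorphisms of $\EC$ that agree at three
points has a subsequence converging uniformly to a $K$-quasiconformal
homeomorphism. A homeomorphism of $\EC$ that is $K$-quasiconformal off finitely
many disjoint quasicircles is $K$-quasiconformal.

\item (Ahlfors) If the boundary of a Jordan domain $U$ satisfies condition (a) of
Theorem \ref{round}, then it is a quasicircle, and a conformal map
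$\HH\to\EC\setminus\overline U$ extends to a $K(C)$-quasiconformal homeomorphism
of $\EC$.

\item (Beurling--Ahlfors) An increasing homeomorphism $F$ of $\R$ with
\begin{equation}\label{BA}
\frac1M\leq\frac{F(x+t)-F(x)}{F(x)-F(x-t)}\leq M\qquad(x\in\R,\ t>0)
\end{equation}
extends to a $K(M)$-quasiconformal homeomorphism of $\HH^-$.

\item (Gr\"otzsch) If $E\subset\HH$ is a closed Jordan disk and the annulus
$\HH\setminus E$ has modulus at least $\mu>0$, then the hyperbolic diameter of
$E$ is bounded in terms of $\mu$. Here the modulus is the extremal length of the
family of paths joining the two boundary components.

\item (Koebe) A domain bounded by finitely many disjoint Jordan curves can be
mapped conformally onto a domain bounded by disjoint round circles, and the map
extends to a homeomorphism of the closures.
\end{enumerate}

\subsection{Escape trichotomy theorem}

From now on, all critical orbits of $f_\lambda$ tend to $\infty$. Then
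$f_\lambda$ is hyperbolic. Hence its Fatou set is the basin of $\infty$, and
$|(f_\lambda^{\circ k})'(x)|\to\infty$ for each $x\in J_\lambda$
\cite[\S19]{Mil06}. Let $B_\lambda$ and $T_\lambda$ denote the Fatou components
of $\infty$ and of $0$.

Put $d=\ell+m$ and $\zeta=e^{2\pi\ii/d}$. The critical points are $0$, $\infty$
and the $d$ \emph{free} critical points, which solve $z^d=\ell\lambda/m$. Fix one
free critical value $v$. Since $f_\lambda(\zeta z)=\zeta^mf_\lambda(z)$, all free
critical values have the form $\zeta^jv$. There are three possibilities:
\[
v\in B_\lambda,\qquad v\in T_\lambda\neq B_\lambda,\qquad
v\notin B_\lambda\cup T_\lambda .
\]
From the escape trichotomy theorem we need only the last case.

\begin{thm}[{\cite[Theorem 0.1]{DLU05}}]\label{DLU}
If $v$ escapes to $\infty$ and $v\notin B_\lambda\cup T_\lambda$, then
$J_\lambda$ is a Sierpi\'nski carpet.
\end{thm}

For the other two cases we exhaust $B_\lambda$. Choose $R$ such that
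$|f_\lambda(z)|>2|z|$ for $|z|\geq R$ and the circle $|z|=R$ misses the critical
orbits. Let $W_0=\EC\setminus\overline{\D(0,R)}$, and let $W_k$ be the component
of $f_\lambda^{-k}(W_0)$ containing $\infty$. Then $\partial W_k$ is smooth and
contains no critical value, and
\[
f_\lambda(\overline W_k)\subset W_k,\qquad \overline W_k\subset W_{k+1},\qquad
\bigcup\nolimits_kW_k=B_\lambda .
\]
Each $W_k$ is invariant under $z\mapsto\zeta z$, so it contains all of the free
critical values or none of them.

\begin{lema}\label{disks}
If $W_k$ is a Jordan domain and $v\notin W_k$, then $f_\lambda^{-1}(W_k)$
consists of two Jordan domains with disjoint closures: $W_{k+1}$, which is mapped
with degree $m$, and a domain $T_{k+1}\ni0$, which is mapped with degree $\ell$.
\end{lema}

\begin{proof}
The only critical value in $\overline W_k$ is $\infty$. A finite connected
covering of a punctured disk is a punctured disk. So every component of
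$f_\lambda^{-1}(\overline W_k)$ is a closed disk containing exactly one pole. The
poles are $\infty$ and $0$, of orders $m$ and $\ell$.
\end{proof}

\section{Q.S. uniformization of Cantor sets and Cantor circles}\label{sec-cantor}

\subsection{The pull-back lemma}

\begin{defi}
A \emph{repelling system} is a holomorphic unbranched covering $f:U\to V$, where
$V\subset\C$ is a smoothly bounded closed disk or annulus and $U\subset\Int V$ is
a finite disjoint union of such sets. We put $V_n=f^{-n}(V)$ and
$X_f=\bigcap_{n\geq0}V_n$.
\end{defi}

\begin{lema}\label{pull}
Let $f:U\to V$ and $g:U'\to V'$ be repelling systems. Let $h_0,h_1$ be
quasiconformal homeomorphisms of $\EC$ which agree outside $V$ and map $V$ onto
$V'$. Assume that $h_0,h_1:V\to V'$ are homotopic rel $\partial V$, that
$h_1(U)=U'$, and that $g\circ h_1=h_0\circ f$ on $U$. Then some quasiconformal
homeomorphism of $\EC$ maps $X_f$ onto $X_g$.
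\end{lema}

\begin{proof}
Let $K$ be the dilatation of $h_1$. We construct $K$-quasiconformal
homeomorphisms $h_n$ of $\EC$, $n\geq1$, equal to $h_1$ outside $U$, such that
\begin{enumerate}[label=(\roman*)]
\item $g\circ h_n=h_{n-1}\circ f$ on $U$;
\item $h_{n-1},h_n:V\to V'$ are homotopic rel $V\setminus\Int V_{n-1}$.
\end{enumerate}
For $n=1$ these are the hypotheses. Given $h_n$, let $H_t$ be the homotopy in
(ii). Lift $H_t\circ f:U\to V'$ through the covering $g$, starting from $h_n|_U$.
The lift is stationary on $U\setminus\Int V_n$, which contains $\partial U$. It
ends at a map $h_{n+1}:U\to U'$ with $g\circ h_{n+1}=h_n\circ f$. This map is a
covering and equals $h_n$ on $\partial U$, so it is a homeomorphism. It is
$K$-quasiconformal in $\Int U$ because $f$ and $g$ are holomorphic. Extend it by
$h_1$ outside $U$. By (Q1) the extension is $K$-quasiconformal, and it satisfies
(i) and (ii).

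By (i) and induction, $h_n(V_n)=V_n'$. By (ii), $h_k=h_n$ outside $V_n$ for
$k\geq n$. So a subsequential limit $h$, given by (Q1), satisfies $h(V_n)=V_n'$
for all $n$. Hence $h(X_f)=X_g$.
\end{proof}

In both applications $h_0$ is an orientation preserving diffeomorphism of $\EC$.
The map $h_1$ is glued from orientation preserving diffeomorphisms of finitely
many smoothly bounded compact pieces. Both maps are therefore quasiconformal.

\subsection{Cantor sets}

\begin{prop}\label{cantor}
If $v\in B_\lambda$, then a quasiconformal homeomorphism of $\EC$ maps
$J_\lambda$ onto $C_{3,3}$.
\end{prop}

\begin{proof}
Let $k$ be the least index with $v\in W_k$. By Lemma \ref{disks} and induction,
$V=\EC\setminus W_k$ is a closed disk, and it contains no critical value. Hence
$U=f_\lambda^{-1}(V)\subset\Int V$ consists of $d$ disjoint closed disks
$U_0,\dots,U_{d-1}$, each mapped bijectively onto $V$. This is a repelling system
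with $X_{f_\lambda}=J_\lambda$.

For the model, let $s_0,s_1$ be the maps \eqref{ifs} with both $\ell$ and $m$
replaced by $3$. They send $V'=\overline{\D(1/2,3/4)}$ to disjoint disks in
$\Int V'$. The same is then true of the $d$ similarities
\[
\tau_j=s_1^{\circ j}\circ s_0\quad(0\leq j\leq d-2),\qquad
\tau_{d-1}=s_1^{\circ(d-1)} .
\]
Let $g=\tau_j^{-1}$ on $\tau_j(V')$. Since $C_{3,3}=\bigcup_j\tau_j(C_{3,3})$, we
have $X_g=C_{3,3}$.

Choose $h_0$ with $h_0(V)=V'$. Put $h_1=\tau_j\circ h_0\circ f_\lambda$ on $U_j$
and $h_1=h_0$ outside $\Int V$. What remains, in both the source and the target,
is a disk with $d$ holes, and we extend $h_1$ over it by a diffeomorphism. As
$V'$ is convex, $h_0$ and $h_1$ are homotopic rel $\partial V$. Lemma \ref{pull}
applies.
\end{proof}

\subsection{Cantor circles}

For $I\subset\R$ write $A(I)=\{z:\log|z|\in I\}$. The map $(x,u)\mapsto e^xu$ is
bi-Lipschitz from $A_{\ell,m}$ onto $A(C_{\ell,m})$.

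\begin{prop}\label{circles}
If $v\in T_\lambda\neq B_\lambda$, then a quasiconformal homeomorphism of $\EC$
maps $J_\lambda$ onto $A(C_{\ell,m})$.
\end{prop}

\begin{proof}
Now Lemma \ref{disks} applies for every $k$. The domains $T_k$ increase to
$T_\lambda$ and are invariant under $z\mapsto\zeta z$. Fix $k\geq1$ with
$v\in T_k$. The closed annulus $V=\EC\setminus(W_k\cup T_k)$ contains no critical
value, and $f_\lambda(\overline W_k\cup\overline T_k)\subset W_k$. So
$f_\lambda:U=f_\lambda^{-1}(V)\to V$ is a repelling system with
$X_{f_\lambda}=J_\lambda$.

Each component of $U$ is an annulus with exactly one boundary curve over
$\partial W_k$. The curves over $\partial W_k$ are $\partial T_{k+1}$ and
$\partial W_{k+1}$. Thus $U$ has two components: $U_0$, attached to $T_{k+1}$ and
of degree $\ell$, and $U_1$, attached to $W_{k+1}$ and of degree $m$. Both
separate $0$ from $\infty$, and $U_0$ is the inner one. The inner boundary of
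$U_0$ and the outer boundary of $U_1$ are mapped to the outer boundary of $V$.

For the model, take $\varepsilon>0$ with $(1+\varepsilon)(1/\ell+1/m)<1$ and let
$I=[-\varepsilon,1+\varepsilon]$. Then $s_0(I)$ and $s_1(I)$ are disjoint and lie
in $\Int I$. Put $V'=A(I)$, $U_j'=A(s_j(I))$ and
\[
g(z)=e\,z^{-\ell}\ \text{ on }U_0',\qquad g(z)=e^{1-m}z^m\ \text{ on }U_1'.
\]
On $U_j'$ we have $\log|g(z)|=s_j^{-1}(\log|z|)$, so $X_g=A(C_{\ell,m})$. The
degrees and the boundary correspondence of $g$ are the same as those of
$f_\lambda$.

Choose $h_0$ mapping $V$ onto $V'$, outer boundary to outer boundary. Connected
coverings of an annulus are classified by their degree, so $h_0$ lifts to
diffeomorphisms $h_1:U_j\to U_j'$ with $g\circ h_1=h_0\circ f_\lambda$. These
also take outer boundaries to outer boundaries. Put $h_1=h_0$ outside $\Int V$,
and extend $h_1$ by diffeomorphisms over the three remaining annuli. Then
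$h_0^{-1}\circ h_1:V\to V$ is homotopic rel $\partial V$ to a power of the Dehn
twist. We cancel this power by precomposing $h_1$ with a smooth twist supported
between $U_0$ and $U_1$. Lemma \ref{pull} now applies.
\end{proof}

\section{Q.S. uniformization of Sierpi\'nski carpets}\label{sec-carpet}

\subsection{The peripheral circles}

Suppose that $J_\lambda$ is a carpet. One statement will give both hypotheses of
Theorem \ref{round}.

\begin{defi}
Let $x\neq y$ be points on peripheral circles. A \emph{link} for $x,y$ is either
an arc of a peripheral circle with endpoints $x$ and $y$, or a whole peripheral
circle through at least one of $x$ and $y$.
\end{defi}

\begin{lema}\label{link}
There is $C\geq1$ such that every such pair $x,y$ has a link of diameter at most
$C|x-y|$. Consequently the Fatou components of $f_\lambda$ satisfy the hypotheses
of Theorem \ref{round}.
\end{lema}

\begin{proof}
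Choose $r>0$ such that $\D(z,4r)$ misses the critical orbits for every
$z\in J_\lambda$, and let $\Lambda=\max_{J_\lambda}|f_\lambda'|$. Only finitely
many peripheral circles have diameter at least $r$, and they are disjoint Jordan
curves. So there is $\delta\in(0,r)$ such that every pair at distance less than
$\delta$ has a link of diameter less than $r$.

If $|x-y|\geq\delta/4$, the peripheral circle through $x$ is a link of diameter
at most $4\delta^{-1}\diam(J_\lambda)\,|x-y|$. Otherwise choose $k\geq0$ with
\[
|(f_\lambda^{\circ k})'(x)|\,|x-y|<\delta/4\leq
|(f_\lambda^{\circ(k+1)})'(x)|\,|x-y| .
\]
Let $x'=f_\lambda^{\circ k}(x)$, and let $\sigma:\D(x',4r)\to\C$ be the inverse
branch of $f_\lambda^{\circ k}$ with $\sigma(x')=x$. Then
\[
4|x-y|/\delta<|\sigma'(x')|\leq4\Lambda|x-y|/\delta .
\]
By the one-quarter theorem, $y=\sigma(y')$ for some $y'\in\D(x',\delta)$. The
points $x',y'$ lie on peripheral circles, so they have a link
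$\alpha\subset\D(x',2r)$. The preimage of a peripheral circle under
$f_\lambda^{\circ k}$ is a finite disjoint union of peripheral circles. Hence the
arc or Jordan curve $\sigma(\alpha)$ lies in one of them, and it is a link for
$x,y$. By the growth theorem,
\[
\diam\sigma(\alpha)\leq16r|\sigma'(x')|\leq64r\Lambda\delta^{-1}|x-y| .
\]

If $x$ and $y$ lie on the same peripheral circle, every link contains an arc
joining them. This gives condition (a). If they lie on different ones, a link
must be one of these two circles. This gives condition (b).
\end{proof}

\subsection{The length--area estimate}

\begin{lema}\label{key}
Let $\kappa\geq1$, and let $E_1,\dots,E_n\subset\HH$ be disjoint closed Jordan
disks with
\begin{equation}\label{holes}
\diam E_j\leq\kappa\dist(E_j,\R),\qquad(\diam E_j)^2\leq\kappa\area E_j .
\end{equation}
Let $F$ be a homeomorphism of $\HH\cup\R$ which is increasing on $\R$, is
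conformal on $G=\HH\setminus\bigcup_jE_j$, and maps each $E_j$ onto a round disk.
Then $F|_\R$ satisfies \eqref{BA} with $M$ depending only on $\kappa$.
\end{lema}

\begin{proof}
Put $c=\kappa(1+\kappa)^2$, and fix an integer $N=N(\kappa)\geq2$ so large that
\begin{equation}\label{N}
(\log N)^2>2\pi c\,\log\big((1+\kappa)^2N\big).
\end{equation}
We claim that
\begin{equation}\label{claim}
F(x+t/N)-F(x)\leq F(x)-F(x-t)\qquad(x\in\R,\ t>0).
\end{equation}

Suppose not. The hypotheses are preserved by increasing real affine changes of
variable in the source and in the target. So we may assume that $x=0$, $t=1$,
$F(0)=0$, $F(-1)=-1$ and $F(1/N)>1$. Let $w=(F-\ii)/(F+\ii)$, which maps $\HH$
onto $\D$. The sets $w(E_j)$ are round disks, say of diameters $d_j$. Comparing
areas gives
\begin{equation}\label{target}
\iint_G|w'|^2+\sum_jd_j^2\leq\frac4\pi\area\D=4 .
\end{equation}

Let $1/N<s<1$. Then $F(-s)\in[-1,0]$ and $F(s)\in[1,\infty)$. So $w(-s)$ and
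$w(s)$ lie in opposite quarters of the unit circle, and
$|w(s)-w(-s)|\geq\sqrt2$. Let $\Gamma_s$ be the upper semicircle joining $-s$ to
$s$. The orthogonal projection of $w(\Gamma_s)$ to the line through $w(\pm s)$
covers the segment between these two points. The projection of
$w(\Gamma_s\cap G)$ has measure at most $\int_{\Gamma_s\cap G}|w'||dz|$, and that
of $w(E_j)$ has measure $d_j$. Therefore
\[
\sqrt2\leq\int_{\Gamma_s\cap G}|w'|\,|dz|+
\sum_{j:\,E_j\cap\Gamma_s\neq\emptyset}d_j .
\]
Put $Q=\{z\in\HH:1/N<|z|<1\}$, $a_j=\min_{E_j}|z|$ and $b_j=\max_{E_j}|z|$.
Integrating against $ds/s$ over $(1/N,1)$, we get
\[
\sqrt2\,\log N\leq\iint_{G\cap Q}\frac{|w'|}{|z|}+
\sum_{j:\,E_j\cap Q\neq\emptyset}d_j\log\frac{b_j}{a_j}.
\]
By the Cauchy--Schwarz inequality and \eqref{target},
\begin{equation}\label{CS}
(\log N)^2\leq2\bigg(\iint_{G\cap Q}\frac1{|z|^2}+
\sum_{j:\,E_j\cap Q\neq\emptyset}\Big(\log\frac{b_j}{a_j}\Big)^2\bigg).
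\end{equation}
Since $a_j\geq\dist(E_j,\R)$, condition \eqref{holes} gives
$b_j\leq(1+\kappa)a_j$ and
\[
\Big(\log\frac{b_j}{a_j}\Big)^2\leq\frac{(\diam E_j)^2}{a_j^2}
\leq\frac{\kappa\area E_j}{a_j^2}\leq c\iint_{E_j}\frac1{|z|^2}.
\]
The set $G\cap Q$ and the sets $E_j$ that meet $Q$ are disjoint. They all lie in
the half-annulus
\[
Q^*=\Big\{z\in\HH:\frac1{(1+\kappa)N}\leq|z|\leq1+\kappa\Big\}.
\]
So the right side of \eqref{CS} is at most
$2c\iint_{Q^*}|z|^{-2}=2\pi c\log((1+\kappa)^2N)$. This contradicts \eqref{N} and
proves \eqref{claim}.

Now fix $x$ and $t$, and put $u_k=F(x+kt/N)-F(x-t)$ for $k\geq0$. By
\eqref{claim} at the point $x+kt/N$ and the monotonicity of $F$, we have
$u_{k+1}-u_k\leq u_k$. Hence
\[
F(x+t)-F(x)\leq u_N\leq2^Nu_0=2^N\big(F(x)-F(x-t)\big).
\]
The map $z\mapsto-\overline{F(-\bar z)}$ satisfies the same hypotheses, with the
holes reflected, and it gives the opposite bound. Thus \eqref{BA} holds with
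$M=2^N$.
\end{proof}

\subsection{Round carpets}

\begin{proof}[Proof of Theorem \ref{round}]
All constants in this proof depend only on $C$. By (Q2) there are
$K$-quasiconformal homeomorphisms $\psi_i$ of $\EC$, conformal on $\HH$, with
$\psi_i(\HH^-)=U_i$. Fix $i$. We first check that the sets
$E_j=\psi_i^{-1}(\overline U_j)\subset\HH$, $j\neq i$, satisfy \eqref{holes} with
a uniform $\kappa$.

Let $a=\dist(\gamma_i,\gamma_j)$. By condition (b), the $a$-neighborhood of the
smaller of the two curves has area at most $\pi(1+C)^2a^2$. Every path joining
the curves has length at least $a$ inside this neighborhood. So the annulus
$\EC\setminus(\overline U_i\cup\overline U_j)$ has modulus at least
$1/(\pi(1+C)^2)$, and so does its conformal copy $\HH\setminus E_j$. By (Q4) the
hyperbolic diameter of $E_j$ is uniformly bounded, which implies the first
inequality in \eqref{holes}.

Precomposing $\psi_i^{-1}\circ\psi_j$ with a M\"obius map, we can write
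$E_j=\chi(\overline\D)$, where $\chi$ is $K^2$-quasiconformal and fixes $\infty$.
By (Q1), $E_j$ contains a round disk of radius at least
$\diam E_j/(2H(K^2))$. This gives the second inequality.

Next fix $n$, and let
$\Omega_n=\EC\setminus(\overline U_1\cup\dots\cup\overline U_n)$. Extend the map
given by (Q5) topologically over the holes. We get a homeomorphism $\varphi_n$ of
$\EC$ which is conformal on $\Omega_n$ and maps $U_1,\dots,U_n$ onto round disks.
For $i\leq n$, choose a M\"obius map $\beta_i$ such that
\[
F_i=\beta_i\circ\varphi_n\circ\psi_i
\]
preserves $\HH$ and fixes $\infty$. Lemma \ref{key} applies to $F_i$, with the
holes $E_j$ for $j\leq n$, $j\neq i$. By (Q3), $F_i|_\R$ has a
$K_1$-quasiconformal extension $\widetilde F_i$ to $\HH^-$, where $K_1$ is
independent of $i$ and $n$. For every $i\leq n$, replace $\varphi_n$ on $U_i$ by
$\beta_i^{-1}\circ\widetilde F_i\circ\psi_i^{-1}$. The new $\varphi_n$ is still a
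homeomorphism of $\EC$ taking $U_1,\dots,U_n$ to round disks. It is
$KK_1$-quasiconformal off the quasicircles $\gamma_1,\dots,\gamma_n$, and hence
everywhere by (Q1).

Finally, postcompose $\varphi_n$ with a M\"obius map so that it fixes $0$, $1$
and $\infty$. By (Q1) a subsequence converges uniformly to a
$KK_1$-quasiconformal homeomorphism $\varphi$. Each $\varphi(\gamma_i)$ is a
Jordan curve and a Hausdorff limit of round circles, so it is a round circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $v\in B_\lambda$, then (a) follows from Proposition \ref{cantor} and (Q1). If
$v\in T_\lambda\neq B_\lambda$, then (b) follows from Proposition \ref{circles}
and (Q1). In the remaining case $J_\lambda$ is a carpet by Theorem \ref{DLU}. By
Lemma \ref{link} and Theorem \ref{round}, a quasiconformal homeomorphism of $\EC$
maps it onto a round carpet, and (Q1) gives (c). The three alternatives exclude
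one another, since the sets in them are pairwise non-homeomorphic.
\end{proof}

\end{document}
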